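\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Example}[Theorem]{Example}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}
\renewcommand{\theenumi}{\roman{enumi}}
\newcommand{\cA}{\mathcal A}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\title[Kakutani Dichotomy]{Kakutani Dichotomy on Interacting States}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Two KMS states of finite-body interactions on a CAR algebra are disjoint, at any temperature, unless a Kakutani series built from the difference of the interactions converges. When one interaction is close to a free one, the series gives the exact Lebesgue decomposition, and the Hilbert-Schmidt criterion for quasi-equivalence extends from quasi-free to interacting states.
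\end{abstract}
\maketitle

\section{Introduction}
By Kakutani's theorem \cite{Ka}, the convergence of one series decides whether two infinite products of equivalent measures are equivalent or singular. Kabanov, Liptser and Shiryaev \cite{KLS} removed the assumption of independence: the series becomes random, and the absolutely continuous part is carried by the event that it converges. Quantum criteria are known for product states \cite{Bu} and for quasi-free states \cite{PS,Ar}, and Matsui and Yamagami \cite{MY} completed the latter to a dichotomy. These results rest on explicit formulas for the states, which are lost once particles interact.

This paper treats equilibrium states of interacting fermions, with spin-$1/2$ systems as a special case. Let $\varphi$ and $\psi$ be KMS states of finite-body interactions $\Phi$ and $\Psi$ of bounded strength per site. Nothing is assumed about range, geometry, translation invariance or temperature. With $V=\Psi-\Phi$ and with $c_x$ the generators of the CAR algebra, the role of Kakutani's series is played by
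\[
\Gamma=\frac14\sum_x |c_xV-Vc_x|^2 .
\]
Our main result is the inequality
\[
\varphi(z_\psi)\le P_\varphi(V)
\]
(Theorem~\ref{main}). The left side is the mass of the part of $\varphi$ that is normal relative to $\psi$. The right side, defined in \eqref{P}, is the probability in the state $\varphi$ that $\Gamma$ converges. If $\Psi$ is \emph{weak}, that is, a small perturbation of a free interaction with summable covariance, then equality holds for every $\Phi$ and $\varphi$ (Theorem~\ref{lebesgue}). All interactions are weak at high temperature.

Four dichotomies between quasi-equivalence and disjointness follow.
\begin{enumerate}
\item If $\Phi$ and $\Psi$ are weak, the criterion is that the Wick-ordered coefficients of $V$ be square summable.
\item If $V$ has finite range and $\Psi$ is weak, or if both interactions have finite range on a chain, the criterion is that the coefficients of $V$ be square summable.
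\item If the coefficients of $V$ carry random signs, their square summability decides almost surely whether $\Phi+V$ has a KMS state quasi-equivalent to $\varphi$. Here $\varphi$ is arbitrary and may be critical.
\item A KMS state of a finite range interaction and a quasi-free state are quasi-equivalent or disjoint, according to an explicit criterion.
\end{enumerate}

The difficulty in the inequality is that a general KMS state has no decay of correlations, and that the expectation of $\Gamma$ may be dominated by rare events. We use the fact that $\Gamma$ is itself an interaction. Adding a multiple of it to both $\Phi$ and $\Psi$ suppresses the rare events and leaves $V$ unchanged. We then follow Connes' cocycle along this deformation by means of estimates that hold uniformly in all KMS states.

\section{Preliminaries}
Our notation for standard forms is that of \cite{MY}. For a C*-algebra $\cA$, let $L^2(\cA)$ be the standard bimodule of $\cA^{**}$, with inner product linear in the second variable. A state $\varphi$ has a vector $\varphi^{1/2}$ in the positive cone and a central support $z_\varphi\in\cA^{**}$, and we put $L^2(\varphi)=z_\varphi L^2(\cA)$. Quasi-equivalence means $z_\varphi=z_\psi$, and disjointness means $z_\varphi z_\psi=0$. For a central projection $z$ with $\varphi(z)>0$, put $\varphi^z=\varphi(z\,\cdot)/\varphi(z)$.

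The relative entropy $\Ent(\omega|\varphi)\ge0$ is jointly weak* lower semicontinuous and satisfies
\begin{equation}\label{ent}
\Ent(\omega|\varphi)=\sum_{e=z,\,1-z}\omega(e)
\Bigl(\Ent(\omega^e|\varphi^e)+\log\frac{\omega(e)}{\varphi(e)}\Bigr)
\end{equation}
(see \cite{OP}). In particular its finiteness implies $z_\omega\le z_\varphi$.

From here on $X$ is a countably infinite ordered set, and $\cA$ is the CAR algebra with self-adjoint generators $c_x$ ($x\in X$) satisfying $c_xc_y+c_yc_x=2\delta_{xy}$. Let $\theta$ be the parity automorphism and $\Theta$ its implementation on $L^2(\cA)$. \emph{All brackets are graded}: $[a,b]=ab+ba$ if $a$ and $b$ are odd, and $[a,b]=ab-ba$ if one of them is even. For finite $A\subset X$, let $c_A$ be the ordered product of the $c_x$ ($x\in A$), multiplied by $i$ if necessary to make it self-adjoint. A \textbf{polynomial} of degree at most $m$ is an even or odd element
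\[
p=\sum_{|A|\le m}p(A)c_A,\qquad \|p\|_1=\sum_A|p(A)|<\infty .
\]
We call it \textbf{real} if $p^*=\pm p$.

The maps $\partial_x=\frac12[c_x,\cdot\,]$ are anticommuting graded derivations which preserve reality, and $\partial_xc_A$ is $c_xc_A$ for $x\in A$ and $0$ otherwise. Let $\partial_B$ be their ordered product over a finite set $B$. Since $Yc_x=\pm(c_x-2\partial_x)Y$ according to the parity of $Y$, we have the Taylor formula
\begin{equation}\label{taylor}
[p,Y]=\sum_{B\ne\emptyset}\pm2^{|B|}(\partial_Bp)(\partial_BY),
\end{equation}
with signs depending only on $|B|$ and on the parity of $p$.

An \textbf{interaction} is a formal sum $\Phi=\sum_A\Phi(A)c_A$ over non-empty sets of even cardinality, with real coefficients, such that
\[
\deg\Phi=\sup\{|A|:\Phi(A)\neq0\}<\infty,\qquad
\|\Phi\|=\sup_x\sum_{A\ni x}|\Phi(A)|<\infty .
\]
Constant terms are discarded whenever they arise. For $B\neq\emptyset$, $\partial_B\Phi$ is a real polynomial, and \eqref{taylor} holds for $Y=\Phi$. We call $\Phi$ \textbf{sparse} if the number of sets $A\ni x$ with $\Phi(A)\ne0$ is bounded in $x$. This includes interactions of \textbf{finite range}, for which $X$ is the product of $\Z^d$ with a finite set and these sets $A$ have bounded diameter.

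If $\deg p\le m$, then $\|[\Phi,p]\|_1\le2m\|\Phi\|\|p\|_1$. As in \cite[Theorem 6.2.4]{BR}, polynomials are therefore analytic for $i[\Phi,\cdot\,]$, and the closure of this derivation generates a flow $\alpha^\Phi$. A \textbf{KMS state of $\Phi$} is a KMS state of $\alpha^\Phi$ at inverse temperature $1$, the temperature being absorbed in $\Phi$. Suppose that $\Phi_n$ have bounded degrees and norms and that $\|\partial_x(\Phi_n-\Phi)\|_1\to0$ for each $x$. Then the flows converge, so weak* limits of KMS states of $\Phi_n$ are KMS states of $\Phi$ \cite[Proposition 5.3.25]{BR}.

For a KMS state $\varphi$, the vector $\Omega=\varphi^{1/2}$ is cyclic and separating for $M=z_\varphi\cA^{**}$ on $L^2(\varphi)$, and its modular operator satisfies
\[
\Delta^{-it}a\Omega=\alpha^\Phi_t(a)\Omega,\qquad \Delta^{1/2}a\Omega=\Omega a .
\]
The KMS states dominated by multiples of $\varphi$ are exactly the states $\varphi(Y\cdot)$ with $Y$ in the center of $M$ \cite[Proposition 5.3.29]{BR}. Two KMS states are disjoint exactly when $(\varphi^{1/2}|\psi^{1/2})=0$ \cite[Lemma 4.4]{MY}.

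For an interaction $V$ and a state $\omega$, put $\omega(\Gamma)=\sum_x\omega(|\partial_xV|^2)\in[0,\infty]$, where $|a|^2=a^*a$. We define
\begin{equation}\label{P}
P_\varphi(V)=\sup\{e^{-\Ent(\omega|\varphi)}:\ \omega(\Gamma)<\infty\},
\end{equation}
with $\sup\emptyset=0$. For a probability measure and a series of bounded non-negative random variables, this formula gives the probability of convergence, as one sees by conditioning on $\{\Gamma\le n\}$.

The free case is settled by \cite{PS,Ar} together with \cite[Proposition 3.2, Theorem 3.3]{MY}.

\begin{Theorem}[Free States]\label{free}
Quasi-free states $\varphi_S$, $\varphi_{S'}$ with covariance operators $S$, $S'$ are quasi-equivalent if $\sqrt S-\sqrt{S'}$ is Hilbert-Schmidt, and disjoint if it is not. The operators $\xi\mapsto c_x\xi$ and $\xi\mapsto(\Theta\xi)c_x$ act irreducibly on $L^2(\varphi_S)$, so $z_{\varphi_S}$ is minimal among even central projections.
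\end{Theorem}

We also need Araki's perturbation theory (\cite{Ar2}; see \cite[Section 5.4.1]{BR} and \cite[Section 5]{DJP}).

\begin{Theorem}[Bounded Perturbations]\label{pert}
Let $\varphi$ be a KMS state of $\Phi$ and $G$ an even self-adjoint polynomial. Put $\Omega_\tau=e^{(\log\Delta-\tau G)/2}\Omega$ and $Z(\tau)=\|\Omega_\tau\|^2$. Then $\Omega_\tau=\sqrt{Z(\tau)}\,\varphi_\tau^{1/2}$, where $\varphi_\tau$ is a KMS state of $\Phi+\tau G$ quasi-equivalent to $\varphi$. Successive perturbations add. If $\Delta_\tau$ is the modular operator of $\varphi_\tau$, then
\begin{gather*}
\Omega_\tau'=-\int_0^{1/2}\Delta_\tau^sG\Omega_\tau\,ds,\\
(\log Z)'=-\varphi_\tau(G),\qquad (\log Z)''\le\varphi_\tau(G^2)-\varphi_\tau(G)^2,\\
\Ent(\omega|\varphi_\tau)=\Ent(\omega|\varphi)+\tau\omega(G)+\log Z(\tau)
\quad\text{for every state }\omega.
\end{gather*}
\end{Theorem}

We know of no earlier criterion of Kakutani type for KMS states of non-commuting interactions; for classical Markov fields on a line, see \cite{Av} and its references. The closest quantum result is that of Ji and Wang \cite{JW}. For finite range spin systems in finite volume, they bound the thermal variance of $V$ from below by a constant times $\sum_AV(A)^2$, uniformly in the volume and at any temperature. Such a bound does not by itself give disjointness. Their interpolation inequality for time-averaged gradients is also the mechanism of Proposition~\ref{reverse} below. Other sources are mentioned where they are used.

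\section{Polynomials in KMS States}
In this section $\varphi$ is a KMS state of $\Phi$ and $\alpha=\alpha^\Phi$. We assume that $\varphi$ is even until Lemma~\ref{even} shows this to be automatic. For a polynomial $p$, put
\[
N(p)^2=\sum_B\|(\partial_Bp)\Omega\|^2,\qquad
N'(p)^2=\sum_{B\ne\emptyset}\|(\partial_Bp)\Omega\|^2 .
\]
These are finite, and $\sum_BN(\partial_Bp)^2\le2^{\deg p}N(p)^2$.

By a Schur matrix we mean one with non-negative entries and bounded row and column sums. Such a matrix is bounded on $\ell^2$. We say that a symmetric Schur matrix $J$ \textbf{dominates} $\Phi$ if
\[
J_{xy}\ge\sum_{A\ni x,y}2^{|A|}|\Phi(A)| .
\]
Fix such a $J$ and a bound $\kappa>0$ for its row sums. In this section and the next, $C$ denotes constants that depend only on $\kappa$, on bounds for the degrees involved, and on bounds for the norms of the interactions. Any further dependence is shown by a subscript. No constant depends on the KMS state.

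Right multiplication need not be bounded for the norm $\|Y\Omega\|$. We therefore use, for $T\ge0$ and $Y\in M$,
\[
|Y|_T=\sup\bigl\{2^{-n}\|Y\alpha_{s_1}(c_{x_1})\cdots\alpha_{s_n}(c_{x_n})\Omega\|:\ n\ge0,\ x_j\in X,\ |s_j|\le T\bigr\}.
\]
This norm lies between $\|Y\Omega\|$ and $\|Y\|$, is invariant under left multiplication by unitaries, and satisfies $|Y\alpha_s(c_x)|_T\le2|Y|_T$ for $|s|\le T$. The first part of the next lemma is a form of the Lieb-Robinson bound \cite{LR}.

\begin{Lemma}\label{prop}~
\begin{enumerate}
\item Let $Y\in M$ be even or odd and $F_x(s)=[\alpha_s(c_x),Y]$. For $|s|,|t|\le T$,
\[
|F_x(s)-F_x(t)|_T\le\sum_y(e^{|s-t|J}-I)_{xy}|F_y(t)|_T .
\]
The same inequality holds for the operator norm.
\item Every polynomial $p$ satisfies $|p|_T\le Ce^{CT}N(p)$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) We have $F_x'(s)=-2i[\alpha_s(\partial_x\Phi),Y]$. By the Leibniz rule, the contribution of a set $A\ni x$ is a sum over $y\in A\setminus\{x\}$ of terms in which $F_y(s)$ is multiplied on its two sides by $|A|-2$ evolved generators in total. Hence $|F_x'(s)|_T\le\sum_yJ_{xy}|F_y(s)|_T$, and likewise for the operator norm. Since $\|F_x(s)\|\le2\|Y\|$, we may integrate and iterate.

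(ii) Commuting the first evolved generator past $p$ in the definition of $|p|_T$ gives
\[
|p|_T\le\max\Bigl\{\|p\Omega\|,\ \tfrac12|p|_T+\tfrac12\sup_{x,\,|s|\le T}|[\alpha_s(c_x),p]|_T\Bigr\}.
\]
By (i) with $t=0$, it follows that $|p|_T\le\max\{\|p\Omega\|,\,2e^{\kappa T}\sup_y|\partial_yp|_T\}$. Now use induction on the degree.
\end{proof}

Given odd elements $a_x,b_x\in\cA$, define operators on $L^2(\cA)$ by
\begin{equation}\label{D}
D_x\xi=a_x\xi-(\Theta\xi)b_x .
\end{equation}
The map $\xi\mapsto(\Theta\xi)b_x$ anticommutes with left multiplication by odd elements, and its adjoint is $\xi\mapsto-(\Theta\xi)b_x^*$. Hence
\begin{equation}\label{DD}
(D_xD_y+D_yD_x)\xi=[a_x,a_y]\xi-\xi[b_x,b_y],
\end{equation}
and, for a finite family of vectors $\xi_x$,
\begin{equation}\label{bochner}
\Bigl\|\sum_xD_x^*\xi_x\Bigr\|^2
=\sum_{x,y}\bigl(\xi_x\,\big|\,[a_x,a_y^*]\xi_y+\xi_y[b_x,b_y^*]\bigr)
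-\sum_{x,y}(D_y\xi_x|D_x\xi_y).
\end{equation}
This is the analogue of the $L^2$ identity for the divergence in Malliavin calculus. If $b_x=\alpha_{-i/2}(a_x)$, then $\Omega b_x=a_x\Omega$, so that
\begin{equation}\label{DY}
D_xY\Omega=[a_x,Y]\Omega\qquad\text{for even or odd }Y\in M.
\end{equation}
Annihilators of this kind are used in \cite{BC,YTZ} to build parent Hamiltonians of Gibbs states.

\begin{Lemma}\label{parts}
For $0<\epsilon\le1$, let $\gamma_\epsilon$ be the centered Gaussian density of variance $\epsilon^2$, and put $a_x=\int\gamma_\epsilon(s)\alpha_s(c_x)\,ds$.
\begin{enumerate}
\item Every polynomial $p$ satisfies $\sum_x\|([a_x,p]-2\partial_xp)\Omega\|^2\le C\epsilon^2N(p)^2$.
\item For polynomials $q_x$ of bounded degree and even or odd $Y\in M$,
\[
\Bigl|\sum_x(q_x\Omega\,|\,[a_x,Y]\Omega)\Bigr|\le C_\epsilon\Bigl(\sum_xN(q_x)^2\Bigr)^{1/2}\|Y\Omega\|,
\]
provided that the sum on the left converges absolutely.
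\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By Lemma~\ref{prop} with $t=0$ and $T=|s|$, the family $([\alpha_s(c_x),p]-2\partial_xp)\Omega$ has $\ell^2$ norm at most $C|s|e^{C|s|}N(p)$. Integrate against $\gamma_\epsilon$.

(ii) We may assume that the family is finite. Define $D_x$ with
\[
b_x=\alpha_{-i/2}(a_x)=\int\gamma_\epsilon(s+i/2)\alpha_s(c_x)\,ds .
\]
Lemma~\ref{prop}(i) gives $\|[\alpha_s(c_x),\alpha_t(c_y)]\|\le2(e^{|s-t|J})_{xy}$. So $\|[a_x,a_y^*]\|+\|[b_x,b_y^*]\|$ is a Schur matrix with row and column sums at most $C_\epsilon$. Apply \eqref{bochner} to $\xi_x=q_x\Omega$. By \eqref{DY} and (i), its last sum has modulus at most
\[
\sum_{x,y}\|[a_y,q_x]\Omega\|^2\le C\sum_xN(q_x)^2 .
\]
Thus $\|\sum_xD_x^*q_x\Omega\|^2\le C_\epsilon\sum_xN(q_x)^2$. Take the inner product with $Y\Omega$.
\end{proof}

\begin{Lemma}\label{even}
Every KMS state of an interaction is even.
\end{Lemma}

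\begin{proof}
Given a KMS state $\varphi_1$, apply the above to $\varphi=(\varphi_1+\varphi_1\circ\theta)/2$. Then $\varphi_1=\varphi((1+Y)\,\cdot)$ with $Y\in M$ odd and central. The $D_x$ are uniformly bounded, and $D_xp\Omega\to0$ as $x\to\infty$ for every polynomial $p$, by Lemma~\ref{parts}(i). Hence $2a_xY\Omega=D_xY\Omega\to0$. For small $\epsilon$ we have $\|a_x-c_x\|\le1/2$ for all $x$, so $Y=0$.
\end{proof}

\begin{Proposition}[Reverse Poincar\'e Inequality]\label{reverse}
Every polynomial $p$ satisfies $N(p)\le C\|p\Omega\|$.
\end{Proposition}

\begin{proof}
For a polynomial $q$, Lemma~\ref{parts} with $q_x=\partial_xq$ and $Y=q$ gives
\[
\sum_x\|(\partial_xq)\Omega\|^2\le C_\epsilon N(q)\|q\Omega\|+C\epsilon N(q)^2 .
\]
Put $n_j^2=\sum_{|B|=j}\|(\partial_Bp)\Omega\|^2$. Summing over $q=\partial_Bp$ with $|B|=j$, we get
\[
n_{j+1}^2\le C_\epsilon N(p)n_j+C\epsilon N(p)^2 .
\]
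So $n_{j+1}\le\eta N(p)+C_\eta n_j$ for every $\eta>0$. By induction on $j$, we have $n_j\le\eta N(p)+C_\eta n_0$ for every $\eta>0$. Sum over $j\le\deg p$ and take $\eta$ small.
\end{proof}

The next estimate says that a polynomial with a small gradient is almost conserved. Its proof starts from the classical sum rules (cf.~\cite{FB}).

\begin{Proposition}\label{slow}
Every real polynomial $q$ satisfies
\[
\|(\alpha_t(q)-q)\Omega\|\le C|t|N'(q),\qquad
\|(\Delta^s-1)q\Omega\|\le CN'(q)\quad(0\le s\le\tfrac12).
\]
\end{Proposition}

\begin{proof}
Write $Lq=[\Phi,q]$, which is again real, so that $(Lq)\Omega=-(\log\Delta)q\Omega$. Let $\mu$ be the spectral measure of $-\log\Delta$ in $q\Omega$ and $\mu_j$ its $j$th moment. Reality of $q$ gives $d\mu(-\nu)=e^{-\nu}d\mu(\nu)$. The first norm in the statement is at most $|t|\sqrt{\mu_2}$. The square of the second is at most
\[
\int(1-e^{-\nu/2})^2d\mu=2\int_0^\infty(1-e^{-\nu/2})^2d\mu\le\mu_2 .
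\]
It is therefore enough to show that
\begin{equation}\label{moments}
\|(L^nq)\Omega\|\le C_nN'(q)\qquad\text{for all }n\ge1 .
\end{equation}
We use induction on $\deg q$, the case of degree $0$ being trivial.

By \eqref{taylor} and the Schwarz inequality, real polynomials $r,r'$ satisfy
\begin{equation}\label{bracket}
|\varphi([r,r'])|\le CN'(r)N'(r').
\end{equation}
If $q$ is odd, then $2\mu_{2n}=|\varphi([L^nq,L^nq])|$. If $q$ is even, then $2\mu_{2j+1}=|\varphi([L^jq,L^{j+1}q])|$, and $\mu_{2n}\le2\mu_{2n-1}+\mu_{2n+1}$ because $\nu\coth(\nu/2)\le2+\nu^2$. In both cases
\begin{equation}\label{sumrule}
\|(L^nq)\Omega\|\le C_n\sum_{j=0}^{n+1}N'(L^jq).
\end{equation}

Let $\nabla q$ be the column $(\partial_Bq)_B$, indexed by the non-empty sets with $|B|\le\deg q+(n+1)\deg\Phi$. The Leibniz rule and \eqref{taylor} give
\[
\partial_BLq=L\partial_Bq+\sum_{\substack{B=B_1\sqcup B_2\\ B_1\ne\emptyset}}\ \sum_{B_3\ne\emptyset}
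\pm2^{|B_3|}(\partial_{B_3}\partial_{B_1}\Phi)(\partial_{B_3}\partial_{B_2}q).
\]
Thus $\nabla Lq=(L+Q)\nabla q$, where $Q$ is a matrix of polynomials of bounded degree which acts by left multiplication and depends on $q$ only through its parity. The $\|\cdot\|_1$ norms of its entries form a Schur matrix, since $B_1$ and $B_3$ are non-empty and $\|\Phi\|<\infty$. This property is preserved by matrix products and by applying $L$ to the entries. Expanding $\nabla L^jq=(L+Q)^j\nabla q$, we obtain
\[
N'(L^jq)^2\le C_n\sum_{l=0}^{j}\sum_{B\neq\emptyset}\|(L^l\partial_Bq)\Omega\|^2\qquad(j\le n+1).
\]
The polynomials $\partial_Bq$ are real and of lower degree, so the right side is at most $C_nN'(q)^2$ by the induction hypothesis. Together with \eqref{sumrule}, this proves \eqref{moments}.
\end{proof}

\section{Disjointness}
Let $\Phi$ and $\Psi$ be interactions, and put
\[
\alpha=\alpha^\Phi,\qquad \beta=\alpha^\Psi,\qquad V=\Psi-\Phi,\qquad p_x=\partial_xV .
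\]
For $w:X\to[0,2]$, the sum $G_w=\sum_xw_x|p_x|^2$ defines an interaction of degree at most $2\deg V$. Indeed its coefficients are bounded in modulus by those of
\[
\overline\Gamma=2\sum_x\ \sum_{\substack{A_1,A_2\ni x\\A_1\ne A_2}}|V(A_1)V(A_2)|\,c_{A_1\triangle A_2},
\]
and $\|\overline\Gamma\|\le4(\deg V)\|V\|^2$. The choice $w=1$ makes $\Gamma$ an interaction. If $w$ is summable, $G_w$ (with its constant term) is a positive polynomial.

\begin{Lemma}\label{grad}
If $w$ is summable, then $N'(G_w)^2\le C\varphi(G_w)$ in every KMS state $\varphi$ of any interaction.
\end{Lemma}

\begin{proof}
For $B\ne\emptyset$, $\partial_B|p_x|^2$ is a sum of terms $\pm(\partial_{B_1}p_x)(\partial_{B_2}p_x)$ with $B=B_1\sqcup B_2$. The numbers $m_{Bx}=\|\partial_Bp_x\|_1$ ($B\ne\emptyset$) form a Schur matrix. Applied to $\Omega$, a term with $B_1\ne\emptyset$ has norm at most $m_{B_1x}\|(\partial_{B_2}p_x)\Omega\|$. The term with $B_1=\emptyset$ has norm at most $Cm_{Bx}|p_x|_0\le Cm_{Bx}N(p_x)$. Hence $N'(G_w)^2\le C\sum_xw_x^2N(p_x)^2$, and Proposition~\ref{reverse} applies.
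\end{proof}

\begin{Lemma}\label{key}
Let $J$ dominate $\Phi$ and $\Psi$, and let $w:X\to[0,2]$ be summable with $Jw\le2\kappa w$. Let $\varphi$ be a KMS state of $\Phi$, and put $G=G_w$ and $g=\varphi(G)^{1/2}$. Suppose that $0<t\le1$ and that $v\in M$ is an even unitary with $\alpha_t(a)v=v\beta_t(a)$ for $a\in\cA$. Then
\begin{gather*}
|\varphi(Gv)|\le C_tg+Ctg^2,\\
|\varphi(\alpha_s(G)v)|+|\varphi(v\beta_s(G))|\le Cg^2\qquad(0\le s\le t).
\end{gather*}
\end{Lemma}

\begin{proof}
For a family $Y=(Y_x)$ in $M$, write
\[
\|Y\|_w^2=\sum_xw_x\|Y_x\Omega\|^2,\qquad \|Y\|_{w,T}^2=\sum_xw_x|Y_x|_T^2 .
\]
Thus $\|p\|_w=g$. The matrix $J$ has norm at most $2\kappa$ on $\ell^2(X,w)$, because
\[
\sum_xw_x|(Jf)_x|^2\le\kappa\sum_y(Jw)_y|f_y|^2\le2\kappa^2\sum_yw_y|f_y|^2 .
\]

\emph{Comparison of the flows.} Let $|s|\le1\le T$. Invariance of $\varphi$ gives $|\alpha_s(p_x)|_T\le|p_x|_{T+1}$. So $\|\alpha_s(p)\|_{w,T}\le Ce^{CT}g$ by Lemma~\ref{prop}(ii) and Proposition~\ref{reverse}. The elements $E_x(s)=\beta_s(c_x)-\alpha_s(c_x)$ satisfy
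\begin{equation}\label{E}
E_x'(s)=-2i(\beta_s-\alpha_s)(\partial_x\Psi)-2i\alpha_s(p_x).
\end{equation}
Expand $\beta_s-\alpha_s$ on each monomial as a telescoping sum, with the $\beta$-evolved generators on the left and the $\alpha$-evolved ones on the right. This bounds both $|(\beta_s-\alpha_s)(\partial_x\Psi)|_T$ and $|(\beta_s-\alpha_s)(p_x)|_T$ by $\sum_yJ_{xy}|E_y(s)|_T$. Gronwall's inequality now gives
\begin{equation}\label{E1}
\|E(s)\|_{w,T}\le Ce^{CT}|s|g,\qquad \|\beta_s(p)\|_w\le Cg .
\end{equation}
Propositions~\ref{slow} and \ref{reverse} give $\|\alpha_s(p)-p\|_w\le C|s|g$. Integrating \eqref{E} once more, we obtain
\begin{equation}\label{E2}
\|E(t)+2itp\|_w\le Ct^2g .
\end{equation}

\emph{The gradient of $v$.} Put $F_x(s)=[\alpha_s(c_x),v]$, so that $F_x(t)=vE_x(t)$. For any real $s$, Lemma~\ref{prop}(i) and \eqref{E1} give
\begin{equation}\label{F}
\|F(s)-vE(t)\|_{w,1+|s|}\le C(|s|+t)e^{C|s|}\,tg .
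\end{equation}
In particular $\|F(s)\|_{w,1}\le Ctg$ for $|s|\le1$, and the Leibniz rule yields
\begin{equation}\label{pv}
\|[\alpha_s(p),v]\|_w\le Ctg\qquad(|s|\le1).
\end{equation}
Take $a_x$ as in Lemma~\ref{parts} with $\epsilon=t$. Integrating \eqref{F} against $\gamma_t$, and using \eqref{E2} and \eqref{pv} with $s=0$, we get
\[
\|[a,v]+2it\,pv\|_w\le Ct^2g .
\]

\emph{Conclusion.} Since $\varphi(Gv)=\sum_xw_x(p_x\Omega|p_xv\Omega)$, it follows that
\[
2t|\varphi(Gv)|\le\Bigl|\sum_x(w_xp_x\Omega\,|\,[a_x,v]\Omega)\Bigr|+Ct^2g^2 .
\]
The first term on the right is at most $C_tg$ by Lemma~\ref{parts}(ii) and Proposition~\ref{reverse}. This proves the first assertion. Next,
\[
|\varphi(\alpha_s(G)v)|\le\|\alpha_s(p)\|_w\|\alpha_s(p)v\|_w\le Cg^2
\]
by \eqref{pv}. Finally $v\beta_s(p_x)v^*=\alpha_t(\beta_{s-t}(p_x))$, so \eqref{E1} gives
\[
|\varphi(v\beta_s(G))|\le\|\beta_s(p)v^*\|_w\|\beta_s(p)\|_w=\|\beta_{s-t}(p)\|_w\|\beta_s(p)\|_w\le Cg^2 .\qedhere
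\]
\end{proof}

\begin{Theorem}[Kakutani Inequality]\label{main}
Let $\varphi$ and $\psi$ be KMS states of arbitrary interactions $\Phi$ and $\Psi=\Phi+V$. Then
\[
\varphi(z_\psi)\le P_\varphi(V).
\]
In particular $\varphi$ and $\psi$ are disjoint if $P_\varphi(V)=0$.
\end{Theorem}

\begin{proof}
We may assume that $z=z_\varphi z_\psi\ne0$. By \eqref{ent}, $P_\varphi(V)\ge\varphi(z)P_{\varphi^z}(V)$. Replacing the states by $\varphi^z$ and $\psi^z$, it suffices to show that $P_\varphi(V)=1$ when $z_\varphi=z_\psi$.

Both states are then faithful and normal on $M$, with modular groups $\alpha_{-t}$ and $\beta_{-t}$. Connes' cocycle $v_t=[D\varphi:D\psi]_{-t}$ \cite{Co} is a strongly continuous family of unitaries with $v_0=1$ and $\alpha_t(a)v_t=v_t\beta_t(a)$. It is even because both states are.

Choose $J$ dominating the interaction with coefficients $|\Phi(A)|+|\Psi(A)|+\overline\Gamma(A)$. For a finite set $\Lambda\subset X$, put
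\[
w=\sum_{n\ge0}(J/2\kappa)^n1_\Lambda,\qquad G=G_w .
\]
Then $w$ is summable, $1_\Lambda\le w\le2$ and $Jw\le2\kappa w$. For $0\le\tau\le1$, let $\alpha^\tau$ and $\beta^\tau$ be the flows of $\Phi+\tau G$ and $\Psi+\tau G$. These two interactions are dominated by $J$ and their difference is $V$, so the constants below are independent of $\Lambda$ and $\tau$. Let $\Omega_\tau$, $Z$ and $\varphi_\tau$ be as in Theorem~\ref{pert}, and put $g(\tau)=\varphi_\tau(G)^{1/2}$. Since $Z'=-Zg^2$ and $Z(0)=1$,
\begin{equation}\label{Z}
\int_0^\tau Zg^2\le1,\qquad \int_0^\tau Zg\le\sqrt\tau .
\end{equation}

Fix $0<t\le1$. The Dyson series provide even unitaries $u(\tau),\tilde u(\tau)\in\cA$ with $\alpha^\tau_t=\operatorname{Ad}u(\tau)\circ\alpha_t$ and $\beta^\tau_t=\operatorname{Ad}\tilde u(\tau)\circ\beta_t$. By Duhamel's formula, $u'(\tau)=i\int_0^t\alpha_s^\tau(G)\,ds\;u(\tau)$, and similarly for $\tilde u$. The unitary $v(\tau)=u(\tau)v_t\tilde u(\tau)^*$ therefore satisfies $\alpha^\tau_t(a)v(\tau)=v(\tau)\beta^\tau_t(a)$ and
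\[
v'(\tau)=i\int_0^t\bigl(\alpha^\tau_s(G)v(\tau)-v(\tau)\beta^\tau_s(G)\bigr)\,ds .
\]

We differentiate $f(\tau)=(\Omega_\tau|v(\tau)\Omega_\tau)$. By Theorem~\ref{pert}, Proposition~\ref{slow} and Lemma~\ref{grad}, the three vectors $-2\Omega_\tau'$, $G\Omega_\tau$ and $\Omega_\tau G$ are within $C\sqrt Zg$ of each other. Moreover $(\Omega_\tau|v(\tau)\Omega_\tau G)=(\Omega_\tau G|v(\tau)\Omega_\tau)$. Hence
\[
|f'|\le Z\bigl(|\varphi_\tau(Gv(\tau))|+Cg+|\varphi_\tau(v'(\tau))|\bigr)\le C_tZg+CtZg^2,
\]
where the last step is Lemma~\ref{key} for the perturbed pair. By \eqref{Z},
\[
Z(\tau)\ge|f(\tau)|\ge|\varphi(v_t)|-Ct-C_t\sqrt\tau .
\]

Given $\eta>0$, choose first $t$ and then $\tau>0$ so that the right side is at least $e^{-\eta}$. These choices do not depend on $\Lambda$. The entropy formula of Theorem~\ref{pert}, with $\omega=\varphi_\tau$, gives
\[
\Ent(\varphi_\tau|\varphi)+\tau\sum_{x\in\Lambda}\varphi_\tau(|p_x|^2)\le-\log Z(\tau)\le\eta .
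\]
A weak* limit point $\omega$ of these states as $\Lambda\uparrow X$ has $\Ent(\omega|\varphi)\le\eta$ and $\omega(\Gamma)\le\eta/\tau$. Thus $P_\varphi(V)\ge e^{-\eta}$ for every $\eta>0$.
\end{proof}

To draw consequences from $P_\varphi(V)>0$, we replace the state $\omega$ in \eqref{P} by a KMS state.

\begin{Lemma}\label{tilt}
Let $\varphi$ be a KMS state of $\Phi$ with $P_\varphi(V)>0$. Then $\Phi+\Gamma$ has a KMS state $\omega$ such that $z_\omega\le z_\varphi$ and
\[
\sum_{B\neq\emptyset}\omega(|\partial_BV|^2)<\infty,\qquad \sum_x\omega(|\partial_x\Gamma|^2)<\infty .
\]
\end{Lemma}

\begin{proof}
Choose $\omega_0$ with $b=\Ent(\omega_0|\varphi)+\omega_0(\Gamma)<\infty$, and apply Theorem~\ref{pert} with $G=G_{1_\Lambda}$ and $\tau=1$. Since $\Ent(\omega_0|\varphi_1)\ge0$,
\[
\Ent(\varphi_1|\varphi)+\varphi_1(G)=-\log Z(1)\le b .
\]
As $\Lambda\uparrow X$, we have $\|\partial_x(G-\Gamma)\|_1\to0$ by dominated convergence. So a weak* limit point $\omega$ of the states $\varphi_1$ is a KMS state of $\Phi+\Gamma$ with $\Ent(\omega|\varphi)\le b$ and $\omega(\Gamma)\le b$. Proposition~\ref{reverse} bounds the first sum by $C\omega(\Gamma)$. Lemma~\ref{grad}, applied to $\omega$ and $w=1_\Lambda$ with $\Lambda\uparrow X$, does the same for the second.
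\end{proof}

\begin{Corollary}\label{coeff}
Let $\varphi$ and $\psi$ be KMS states of $\Phi$ and $\Phi+V$. They are disjoint in each of the following cases.
\begin{enumerate}
\item $\sum_{|A|=\deg V}V(A)^2=\infty$.
\item $V$ is sparse and $\sum_AV(A)^2=\infty$.
\end{enumerate}
\end{Corollary}

\begin{proof}
If they are not disjoint, Theorem~\ref{main} allows us to take $\omega$ as in Lemma~\ref{tilt}. The constant term of $\partial_AV$ has modulus $|V(A)|$, so
\[
|V(A)|\le\omega(|\partial_AV|^2)^{1/2}+\sum_{A'\supsetneq A}|V(A')| .
\]
For $|A|=\deg V$ the last sum is empty, which contradicts (i). If $V$ is sparse, the last sum has a bounded number of terms and each $A'$ occurs in a bounded number of such sums. Downward induction on $|A|$ then contradicts (ii).
\end{proof}

\begin{Remark}
Equality in Theorem~\ref{main} needs a hypothesis, since two distinct pure phases of one interaction are disjoint although $V=0$. We shall impose it on only one of the two interactions.
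\end{Remark}

\section{Quasi-Equivalence}
Let $\Psi_0$ be a quadratic interaction, with flow $\beta^0_z(c_x)=\sum_y(e^{izh})_{xy}c_y$. Here $h$ is self-adjoint and $(|h_{xy}|)$ is a Schur matrix. We assume that the covariance of its quasi-free KMS state is summable:
\[
R=\sup_x\sum_y\bigl|\bigl((1+e^h)^{-1}\bigr)_{xy}\bigr|<\infty .
\]
This holds for $\Psi_0=0$. It also holds for every $\Psi_0$ of finite range, because approximation of $(1+e^s)^{-1}$ by polynomials in $s$ shows that the entries decay exponentially.

Let $\Psi=\Psi_0+\Psi_1$ with $\deg\Psi_1\le k$, and let $\beta=\alpha^\Psi$. For $\lambda\ge1$ and a family $q_x=\sum_Aq_x(A)c_A$, possibly of unbounded degree, put
\[
\tn{q}_\lambda=\sup_x\sum_A\lambda^{|A|}|q_x(A)|+\sup_y\sum_x\sum_{A\ni y}\lambda^{|A|}|q_x(A)| .
\]
We fix the constants
\[
\rho=\sup_{|z|\le2}\tn{\beta^0_z(c)}_2\ge4,\qquad \lambda=\rho+4R+6 .
\]

\begin{Lemma}\label{dyson}
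There is $\delta=\delta(\Psi_0,k)>0$ with the following property. If $\|\Psi_1\|\le\delta$, then $\beta_t(c_x)$ extends analytically to a neighborhood of $|z|\le2$, and $r_x(z)=\beta_z(c_x)-\beta^0_z(c_x)$ satisfies $\tn{r(z)}_\lambda\le1/(6\rho)$ for $|z|\le2$.

An interaction $\Psi$ of this form is said to be \textbf{weak}.
\end{Lemma}

\begin{proof}
Consider the Dyson series
\[
r_x(z)=\sum_{n\ge1}(iz)^n\int_{0\le s_n\le\dots\le s_1\le1}
[\beta^0_{s_nz}(\Psi_1),\dots[\beta^0_{s_1z}(\Psi_1),\beta^0_z(c_x)]\dots]\,ds .
\]
For $|z|\le3$, $W=\beta^0_z(\Psi_1)$ is an interaction with complex coefficients, of degree at most $k$ and norm at most $C\|\Psi_1\|$. Here $C$ depends on $\Psi_0$ and $k$. A family $q$ of degree at most $m$ satisfies $\tn{[W,q]}_1\le2(m+k)\|W\|\tn{q}_1$, since only intersecting sets contribute. The $n$th term has degree at most $1+nk$ and the simplex has volume $1/n!$. So the $\tn{\cdot}_\lambda$ norm of this term is at most $C\lambda(C\lambda^k\|\Psi_1\|)^n$. For real $z$ the expansion is valid when $\Psi_1$ has finitely many terms, and hence by truncation for every $\Psi_1$ of small norm.
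\end{proof}

For the rest of this section $\Psi$ is weak. The next proof follows the usual high temperature argument based on the KMS equations (cf.~\cite[Proposition 6.2.45]{BR}).

\begin{Lemma}\label{unique}
The interaction $\Psi$ has a unique KMS state $\psi$, and $\psi$ is the only even state $\omega$ satisfying
\begin{equation}\label{kms}
\omega(Yc_x)=\omega(\beta_{-i}(c_x)Y)\qquad(x\in X,\ Y\in\cA).
\end{equation}
In particular $z_\psi$ is a minimal central projection.
\end{Lemma}

\begin{proof}
KMS states exist as limits of bounded perturbations of the trace. They are even and satisfy \eqref{kms}. For odd $Y$, \eqref{kms} reads
\[
\sum_y(1+e^h)_{xy}\,\omega(c_yY)=2\omega(\partial_xY)-\omega(r_x(-i)Y).
\]
Let $d$ be the difference of two even states satisfying \eqref{kms}, and put $m=\sup_A\lambda^{-|A|}|d(c_A)|$. For $A$ of even cardinality and $y\in A$, take $Y=c_{A\setminus\{y\}}$ and invert $1+e^h$. This gives
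\[
|d(c_A)|\le Rm(2\lambda^{|A|-2}+\lambda^{|A|-1})\le\tfrac12m\lambda^{|A|}.
\]
Since $d$ vanishes on $1$ and on odd elements, $m=0$.
\end{proof}

Define $D_x$ on $L^2(\cA)$ by \eqref{D}, now with $a_x=c_x$ and $b_x=\beta_{-i/2}(c_x)$. These operators and their adjoints preserve $L^2(\omega)$ for every even state $\omega$. For $I\subset X$, let $\Pi_I$ be the projection onto $\bigcap_{x\in I}\ker D_x$. It commutes with $\Theta$.

Spectral gaps for weakly interacting fermions on finite lattices were obtained in \cite{TZ,SMBB}. We need one in every representation and without lattice geometry, and we get it by the method of Bakry and \'Emery \cite{BE}.

\begin{Lemma}\label{gap}~
\begin{enumerate}
\item $\|\xi-\Pi_I\xi\|^2\le\sum_{x\in I}\|D_x\xi\|^2$ for all $I\subset X$ and $\xi\in L^2(\cA)$.
\item If a unit vector $\zeta$ satisfies $\Pi_X\zeta=\zeta$ and $\Theta\zeta=\pm\zeta$, then $(\zeta|a\zeta)=\psi(a)$ for all $a\in\cA$.
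\end{enumerate}
\end{Lemma}

\begin{proof}
(i) Analytic continuation gives $[b_x,b_y]=2\delta_{xy}$, so $D_xD_y=-D_yD_x$ by \eqref{DD}. For two odd families $q$ and $q'$, the matrix $\|[q_x,q_y']\|$ has row and column sums at most $2\tn{q}_2\tn{q'}_2$. By Lemma~\ref{dyson}, the matrix $\|[b_x,b_y^*]-2(e^h)_{xy}\|$ therefore has row and column sums at most $1$.

Let $I$ be finite and $K=\sum_{x\in I}D_x^*D_x$. Apply \eqref{bochner} to $\xi_x=D_x\xi$ ($x\in I$). Since $e^h\ge0$ and $[c_x,c_y]=2\delta_{xy}$, we get
\[
\|K\xi\|^2\ge\sum_{x\in I}\|D_x\xi\|^2+\sum_{x,y\in I}\|D_yD_x\xi\|^2\ge(\xi|K\xi).
\]
So $K^2\ge K$, that is, $K\ge1-\Pi_I$. A general $I$ is reached by monotone limits.

(ii) We have $c_x\zeta=\pm\zeta b_x$, and hence $c_A\zeta=\pm\zeta\beta_{-i/2}(c_A)$ with the same sign whenever $|A|$ is odd. Write $\beta_i(c_x)=\sum_Aq(A)c_A$. Since $\|\beta_z(c_A)\|\le\lambda^{|A|}$, the series $\sum_Aq(A)\beta_z(c_A)$ converges uniformly for $|z|<1$. Its sum is $\beta_{z+i}(c_x)$ for real $z$, and so for all such $z$. Taking $z=-i/2$ gives $\beta_i(c_x)\zeta=\pm\zeta b_x^*$. Therefore
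\[
(\zeta|Yc_x\zeta)=\pm(\zeta b_x^*|Y\zeta)=(\zeta|\beta_{-i}(c_x)Y\zeta),
\]
and Lemma~\ref{unique} applies.
\end{proof}

\begin{Lemma}\label{finite}
Let $\varphi$ be a KMS state of an arbitrary interaction $\Phi$, and let $V=\Psi-\Phi$. If $\sum_x\varphi(|\partial_xV|^2)<\infty$, then $z_\psi\le z_\varphi$.
\end{Lemma}

\begin{proof}
Let $\Omega$, $\Delta$ and $N$ refer to $\varphi$, and put $q^s_x=\beta_{-is}(c_x)$ for $0\le s\le1/2$. By Lemma~\ref{dyson}, $\tn{q^s}_6$ is bounded, so $q_x^s$ lies in the domains of the generators of both flows. The vector $\Delta^sq_x^s\Omega$ equals $c_x\Omega$ at $s=0$ and $\Omega b_x$ at $s=1/2$. Differentiating its inner products with vectors of compact spectral support for $\log\Delta$, we find
\[
D_x\Omega=-\int_0^{1/2}\Delta^s[V,q_x^s]\Omega\,ds .
\]
The polynomial $[V,c_A]$ is real, so the convex function $\|\Delta^s[V,c_A]\Omega\|^2$ takes equal values at $s=0$ and $s=1/2$. By \eqref{taylor} and Proposition~\ref{reverse},
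\[
\|\Delta^s[V,c_A]\Omega\|\le3^{|A|}\sum_{y\in A}N(\partial_yV)\le C3^{|A|}\sum_{y\in A}\|(\partial_yV)\Omega\| .
\]
The matrix $\bigl(\sum_{A\ni y}3^{|A|}|q^s_x(A)|\bigr)_{x,y}$ has row and column sums at most $\tn{q^s}_6$. Hence $\sum_x\|D_x\Omega\|^2<\infty$.

Choose a finite set $\Lambda$ with $\sum_{x\notin\Lambda}\|D_x\Omega\|^2<1$. By Lemma~\ref{gap}(i), $\Pi_{X\setminus\Lambda}\Omega$ is a non-zero even vector in $L^2(\varphi)$. Apply to it a product of distinct $D_x$ ($x\in\Lambda$), of maximal length among those which do not annihilate it. Since the $D_x$ anticommute and have square zero, the result is a non-zero even or odd vector of $L^2(\varphi)$ annihilated by all of them. By Lemma~\ref{gap}(ii), $\psi$ is a vector state on $L^2(\varphi)$.
\end{proof}

\begin{Theorem}[Lebesgue Decomposition]\label{lebesgue}
Let $\psi$ be the KMS state of a weak interaction $\Psi$, and let $\varphi$ be any KMS state of any interaction $\Phi$. With $V=\Psi-\Phi$,
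\[
\varphi(z_\psi)=P_\varphi(V).
\]
Thus $\varphi$ and $\psi$ are quasi-equivalent if and only if $P_\varphi(V)=1$, and disjoint if and only if $P_\varphi(V)=0$.
\end{Theorem}

\begin{proof}
Let $\omega_0$ satisfy $\Ent(\omega_0|\varphi)<\infty$ and $\omega_0(\Gamma)<\infty$, and put $z=1-z_\psi$. Suppose that $\omega_0(z)>0$. Then $\varphi(z)>0$, and the state $\omega_0^z$ shows, by \eqref{ent}, that $P_{\varphi^z}(V)>0$. Lemma~\ref{tilt} gives a KMS state $\omega$ of $\Phi+\Gamma$ with $z_\omega\le z$ and $\sum_x\omega(|\partial_x(V-\Gamma)|^2)<\infty$. Lemma~\ref{finite}, applied to $\omega$ and $\Phi+\Gamma$, gives $z_\psi\le z_\omega\le1-z_\psi$, which is absurd.

So $\omega_0(z_\psi)=1$, and \eqref{ent} yields $e^{-\Ent(\omega_0|\varphi)}\le\varphi(z_\psi)$. This proves $P_\varphi(V)\le\varphi(z_\psi)$, and Theorem~\ref{main} is the opposite inequality. The last assertion uses the minimality of $z_\psi$.
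\end{proof}

\section{Dichotomies}
We now express the convergence of $\Gamma$ through coefficients.

\begin{Theorem}[Hilbert-Schmidt Dichotomy]\label{HS}
Let $\varphi$ and $\psi$ be the KMS states of weak interactions $\Phi$ and $\Psi=\Phi+V$. The following are equivalent.
\begin{enumerate}
\item $\varphi$ and $\psi$ are quasi-equivalent.
\item $(\varphi^{1/2}|\psi^{1/2})>0$.
\item $\sum_{B\ne\emptyset}|\psi(\partial_BV)|^2<\infty$.
\item $\sum_x\psi(|\partial_xV|^2)<\infty$.
\end{enumerate}
If they fail, the two states are disjoint.
\end{Theorem}

\begin{proof}
In this proof $\Omega=\psi^{1/2}$, and $N'$ refers to $\psi$. We first show that real polynomials satisfy
\begin{equation}\label{poincare}
\|(q-\psi(q))\Omega\|\le CN'(q).
\end{equation}
For odd $q$ this is \eqref{bracket}. For even $q$ it follows from Lemma~\ref{gap}(i) and \eqref{DY}, provided that every even vector $\zeta\in L^2(\psi)$ with $\Pi_X\zeta=\zeta$ is a multiple of $\Omega$. But polarization in Lemma~\ref{gap}(ii) gives $(\zeta|a\Omega)=(\zeta|\Omega)\psi(a)$ for all $a$, which proves this.

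Put $s_j=\sum_{|B|=j}\psi(|\partial_BV|^2)$ for $j\ge1$, and $\xi_B=(\partial_BV-\psi(\partial_BV))\Omega$. Then $s_j=0$ for $j>\deg V$, and
\[
s_j=\sum_{|B|=j}\|\xi_B\|^2+\sum_{|B|=j}|\psi(\partial_BV)|^2 .
\]
By \eqref{poincare}, the first sum is finite as soon as $s_l<\infty$ for all $l>j$. Downward induction gives (iii)$\Rightarrow$(iv).

Assume (ii), so that the states are not disjoint. Theorem~\ref{main} and Lemma~\ref{tilt}, with the two states interchanged, give a KMS state $\omega$ with $z_\omega\le z_\psi$ and $\sum_{B\ne\emptyset}\omega(|\partial_BV|^2)<\infty$. We have $(\omega^{1/2}|\Omega)>0$ and
\[
\psi(\partial_BV)\,(\omega^{1/2}|\Omega)=\pm((\partial_BV)\omega^{1/2}|\Omega)-(\omega^{1/2}|\xi_B).
\]
So the second sum in $s_j$ is finite whenever the first is. Downward induction shows that all $s_j$ are finite, which gives (iii).

Under (iv), Lemma~\ref{finite} with the states interchanged gives $z_\varphi\le z_\psi$, and (i) follows by minimality. Finally, (ii) is equivalent to non-disjointness. This gives (i)$\Rightarrow$(ii) and the last assertion.
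\end{proof}

\begin{Remark}
The numbers $\psi(\partial_BV)$ are, up to phases, the coefficients of $V$ after Wick ordering relative to $\psi$. For quadratic $\Phi$ and $\Psi$, condition (iii) says that the one-particle Hamiltonians differ by a Hilbert-Schmidt operator. As they are bounded, this is the condition of Theorem~\ref{free}. For quartic $V$, condition (iii) says that the two-body kernel of $V$ and its Hartree-Fock one-body operator are both Hilbert-Schmidt.
\end{Remark}

\begin{Theorem}[Finite Range Dichotomy]\label{range}
Let $\varphi$ and $\psi$ be KMS states of $\Phi$ and $\Psi=\Phi+V$, and assume one of the following.
\begin{enumerate}
\item $\Psi$ is weak and $V$ is sparse.
\item $X=\Z$, and $\Phi$ and $\Psi$ have finite range.
\end{enumerate}
Then $\varphi$ and $\psi$ are quasi-equivalent if $\sum_AV(A)^2<\infty$, and disjoint otherwise.
\end{Theorem}

\begin{proof}
Disjointness is Corollary~\ref{coeff}, so let $\sum_AV(A)^2<\infty$. In case (i), $\sum_x\|\partial_xV\|^2<\infty$. Hence $P_\varphi(V)=1$, and Theorem~\ref{lebesgue} applies.

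In case (ii) we use two known results. First, $\Phi$ and $\Psi$ have bounded surface energy, so their KMS states are unique, and hence factorial (\cite{Ki}, \cite[Section 4.7]{Sa}). Second, in the Gibbs state of a finite open nearest neighbor chain whose sites are blocks of qubits, the covariance of two contractions supported on intervals at distance $r$ is at most $Ce^{-r/C}$. Here $C$ depends only on the size of a block and on a bound for the terms of the Hamiltonian (\cite{BC}, improving \cite{KK}).

Restrict $\Phi$ and $V$ to an interval $I$ made of blocks of a fixed even length exceeding their ranges. Let $\varphi^I_\tau$ ($0\le\tau\le1$) be the perturbation of the trace by $\Phi_I+\tau V_I$. By the Jordan-Wigner transformation, the covariance bound applies to even monomials in these states. So the variance of $V_I$ is at most $C\sum_AV(A)^2$, uniformly in $I$ and $\tau$. Theorem~\ref{pert} gives
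\[
\Ent(\varphi^I_0|\varphi^I_1)=\log Z(1)-(\log Z)'(0)\le C\sum_AV(A)^2 .
\]
Letting $I\uparrow\Z$, we get $\Ent(\varphi|\psi)<\infty$, and so $z_\varphi=z_\psi$.
\end{proof}

With random signs, no hypothesis on the state or the interactions is needed.

\begin{Theorem}[Almost Sure Dichotomy]
Let $\varphi$ be a KMS state of an interaction $\Phi$, let $V$ be an interaction, and put $V^\varepsilon=\sum_A\varepsilon_AV(A)c_A$ with independent uniform signs $\varepsilon_A$.
\begin{enumerate}
\item If $\sum_AV(A)^2<\infty$, then almost surely $\Phi+V^\varepsilon$ has a KMS state quasi-equivalent to $\varphi$.
\item If $\sum_AV(A)^2=\infty$, then almost surely every KMS state of $\Phi+V^\varepsilon$ is disjoint from $\varphi$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(i) Enumerate the sets as $A_1,A_2,\dots$. Let $V_n$ be the sum of the first $n$ terms of $V^\varepsilon$, and let $\varphi_n$ and $Z_n$ be the state and the normalization obtained by perturbing $\varphi$ by $V_n$. By Theorem~\ref{pert},
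\[
\log Z_n\le\log Z_{n-1}-\varepsilon_{A_n}V(A_n)\varphi_{n-1}(c_{A_n})+\tfrac12V(A_n)^2 .
\]
The middle term has mean zero. So $\Ent(\varphi|\varphi_n)=\varphi(V_n)+\log Z_n$ has mean at most $\frac12\sum_AV(A)^2$. By Fatou's lemma it is almost surely bounded along a subsequence. A weak* limit point $\psi$ of that subsequence of states is a KMS state of $\Phi+V^\varepsilon$ with $\Ent(\varphi|\psi)<\infty$. Then $z_\varphi\le z_\psi$, and $\psi^{z_\varphi}$ is the required state.

(ii) Let $j$ be the largest integer with $\sum_{|A|=j}V(A)^2=\infty$, and let $W$ be the part of $V^\varepsilon$ of degree greater than $j$. By (i), $\Phi+W$ almost surely has a KMS state quasi-equivalent to $\varphi$. By Corollary~\ref{coeff}(i), that state is disjoint from every KMS state of $\Phi+V^\varepsilon$.
\end{proof}

The last theorem compares an interacting state with an arbitrary quasi-free state, whose covariance may be degenerate or non-local. It uses the invariance of two copies of a Gaussian state under rotations, familiar from the Kac-Bernstein theorem.

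\begin{Theorem}[Interacting and Free States]
Let $\varphi$ be a KMS state of $\Phi$, and let $\varphi_S$ be any quasi-free state.
\begin{enumerate}
\item If $\deg\Phi\ge4$ and $\sum_{|A|=\deg\Phi}\Phi(A)^2=\infty$, then $\varphi$ and $\varphi_S$ are disjoint.
\item Let $\Phi$ have finite range, and let $S'$ be the covariance operator of the KMS state of its quadratic part. Then $\varphi$ and $\varphi_S$ are quasi-equivalent if
\[
\sum_{|A|\ge4}\Phi(A)^2+\operatorname{Tr}\bigl((\sqrt S-\sqrt{S'})^2\bigr)<\infty,
\]
and disjoint otherwise.
\end{enumerate}
\end{Theorem}

\begin{proof}
Suppose that the states are not disjoint. Cutting $\varphi$ by $z_{\varphi_S}$, we obtain a KMS state $\omega$ of $\Phi$ which is normal relative to $\varphi_S$. Being even, $\omega$ is a norm limit of finite sums of functionals $\varphi_S(a^*\cdot a)$ with $a$ even or odd. On the CAR algebra with generators $c_x$ and $c'_x$ ($x\in X$), the graded product state $\omega\times\omega$ is therefore normal relative to $\varphi_S\times\varphi_S=\varphi_{S\oplus S}$. By Theorem~\ref{free}, these two states are quasi-equivalent. The second is invariant under the automorphism
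\[
u(c_x)=\frac{c_x+c_x'}{\sqrt2},\qquad u(c_x')=\frac{c_x'-c_x}{\sqrt2}.
\]
So $\omega\times\omega$ and $(\omega\times\omega)\circ u^{-1}$ are quasi-equivalent. They are KMS states of $\Phi+\Phi'$ and $u(\Phi+\Phi')$, where $\Phi'$ is the primed copy of $\Phi$.

The difference of these interactions has degree at most $\deg\Phi$, and it is sparse if $\Phi$ is. For $|A|\ge4$, the monomial obtained from $c_A$ by priming two of its factors occurs in the difference with a coefficient of modulus $2^{1-|A|/2}|\Phi(A)|$. Corollary~\ref{coeff} thus proves (i), and it proves disjointness in (ii) when $\sum_{|A|\ge4}\Phi(A)^2=\infty$. If that sum is finite, $\varphi$ is quasi-equivalent to $\varphi_{S'}$ by Theorem~\ref{range}(i), and Theorem~\ref{free} completes the proof.
\end{proof}

For instance, consider the Hubbard model on $\Z^d$ with bounded site-dependent couplings $U_x$, at any positive temperature. Its KMS states are quasi-equivalent to a quasi-free state if $\sum_xU_x^2<\infty$, and disjoint from all quasi-free states otherwise.

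\begin{Example}[Spin Systems]
Let $X=X_0\times\{1,2,3\}$, put $\sigma_y^1=-ic_{y2}c_{y3}$, and define $\sigma^2_y$ and $\sigma^3_y$ cyclically. These are Pauli matrices, and $\cA$ is the tensor product of the spin algebra over $X_0$ with the CAR algebra generated by the $ic_{y1}c_{y2}c_{y3}$. Tensoring with the trace of the second factor preserves the KMS condition, quasi-equivalence and disjointness. So our results on pairs of KMS states apply to spin-$1/2$ systems.

Let $\Phi$ consist of one-spin terms and pair terms $K^{ab}_{yy'}\sigma^a_y\sigma^b_{y'}$, and let $X_0=X_1\sqcup X_2$. Call a KMS state $\varphi$ of the spin algebra split if it is quasi-equivalent to $\varphi|_{X_1}\otimes\varphi|_{X_2}$. \emph{If $\varphi$ is split, then}
\begin{equation}\label{split}
\sum_{y\in X_1,\ y'\in X_2}\ \sum_{a,b}(K^{ab}_{yy'})^2<\infty,
\end{equation}
\emph{and the converse holds if $\|\Phi\|$ is small.}

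Indeed, if $\varphi$ is split, then $\varphi\otimes\varphi$ is quasi-equivalent to its image under the exchange of the two copies of $X_1$, and Corollary~\ref{coeff}(i) gives \eqref{split}. For the converse, put
\[
V=-\sum_{y\in X_1,\ y'\in X_2}\ \sum_{a,b}K^{ab}_{yy'}\bigl(\sigma^a_y-\varphi(\sigma^a_y)\bigr)\bigl(\sigma^b_{y'}-\varphi(\sigma^b_{y'})\bigr).
\]
For small $\|\Phi\|$, both $\Phi$ and $\Phi+V$ are weak. The latter does not couple $X_1$ to $X_2$, so its KMS state is a product over $X_1$ and $X_2$. Now $\varphi(\partial_BV)=0$ unless $B$ meets both halves, in which case it is bounded by $\sum_{a,b}|K^{ab}_{yy'}|$ for the pair $y,y'$ determined by $B$. By Theorem~\ref{HS} with the states interchanged, \eqref{split} makes the factor state $\varphi$ quasi-equivalent to a product state, and hence split.

In particular, a chain with couplings of order $|y-y'|^{-s}$ is split across the origin at high temperature for every $s>1$. This agrees with the threshold for the thermal area law found in \cite{KKS}. It also shows that Wick ordering cannot be omitted in Theorem~\ref{HS}. For the Ising couplings $|y-y'|^{-s}$ and a non-zero uniform magnetization, the one-spin coefficients of $V$ are of order $|y|^{1-s}$, and so are not square summable when $s\le3/2$.
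\end{Example}

\begin{Remark}
The proofs use positive temperature and bounded generators throughout. Ground states and interacting states of CCR algebras are not covered.
\end{Remark}

\end{document}
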